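\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Intertwining operators on Grassmannians via Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any local field. Gourevitch and Sahi classified the intertwining
operators between representations of $GL(n,F)$ induced from characters of
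maximal parabolic subgroups, and showed that they are unique up to a scalar.
We give an elementary proof of their theorem. The kernel of such an operator is
determined by a semi-invariant distribution on a space of matrices, and these
distributions can be found by row and column operations and the Fourier
transform.
\end{abstract}

\keywords{Degenerate principal series, Grassmannian, semi-invariant
distribution, Radon transform, cosine transform.\\
\indent 2020 MS Classification: 22E50, 22E46, 44A12, 46F10}
\maketitle

\section{Introduction}

Let $F$ be a local field of any characteristic, with normalized absolute value
$\nu$, and let $G=G_n=GL(n,F)$. Characters are continuous, but need not be
unitary. A character $\psi$ of $F^\times$ gives a character
$\psi(g):=\psi(\det g)$ of each $G_n$, and every character of $G_n$ has this
form.

For $p_1+p_2=n$ let $P=P_{p_1,p_2}$ be the group of block upper triangular
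matrices $h\in G$ with diagonal blocks $h_{11}\in G_{p_1}$ and
$h_{22}\in G_{p_2}$. Its modular function is
$\Delta_P=\nu^{p_2}\otimes\nu^{-p_1}$. Given characters $\chi_i$ of $G_{p_i}$,
the representation $\chi_1\times\chi_2$ consists of the smooth functions $f$ on
$G$ with
\[
f(hg)=\chi_1(h_{11})\chi_2(h_{22})\Delta_P^{1/2}(h)f(g)\qquad(h\in P),
\]
on which $G$ acts by right translation. These functions are the sections of a
line bundle on the Grassmannian $P\backslash G$. We allow $p_i=0$, and we do not
distinguish two products that differ only by such an empty factor.

Gourevitch and Sahi \cite{GS} found all the intertwining operators between two
such representations. The purpose of this paper is to prove their theorem
directly, using only basic facts about distributions.

We state the result in the notation of \cite{GS}. The symbol $[i,j)$, for
integers $i\le j$, stands for the character $\nu^{(i+j)/2}$ of $G_{j-i}$.
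Reversing the two factors of a product $\pi$ gives $\tilde\pi$. The relation
$\pi_1\dashrightarrow\pi_2$ means $\Hom_G(\pi_1,\pi_2)\ne0$, where operators are
required to be continuous if $F$ is archimedean. There are four families.

\begin{proposition}\label{p:std}
Every $\pi=\chi_1\times\chi_2$ satisfies $\pi\dashrightarrow\pi$ and
$\pi\dashrightarrow\tilde\pi$.
\end{proposition}

\begin{proposition}\label{p:one}
If $0\le i,j\le n$ then $[j,n)\times[0,j)\dashrightarrow[0,i)\times[i,n)$.
\end{proposition}

\begin{proposition}\label{p:radon}
If $0<i<j<k$, $\sigma=[0,j)\times[i,k)$ and $\tau=[0,k)\times[i,j)$, then
\[
\tilde\tau\dashrightarrow\sigma,\qquad\tilde\sigma\dashrightarrow\tau,\qquad
\tilde\sigma\dashrightarrow\tilde\tau,\qquad\tau\dashrightarrow\sigma.
\]
\end{proposition}

\begin{proposition}\label{p:exc}
Let $i>0$ and $j$ be integers, and let the pair $(\kappa,\varepsilon)$ of
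characters of $t\in F^\times$ be
\begin{equation}\label{e:pairs}
(t^i,\sgn t)\ \text{ with }F=\R,\qquad
(t^i,\bar t^{\,j})\ \text{ or }\ (\bar t^{\,i},t^j)\ \text{ with }F=\C.
\end{equation}
Then $1\times\kappa\varepsilon\dashrightarrow\kappa\times\varepsilon$, where all
four factors are characters of $G_k$ for some $k>0$.
\end{proposition}

\begin{notation}
Throughout, $\X=(\chi_1,\chi_2,\chi_3,\chi_4)$, where $\chi_i$ is a character of
$G_{p_i}$ and $p_1+p_2=p_3+p_4=n$. We put
\[
\pi_1=\chi_1\times\chi_2,\qquad\pi_2=\chi_3\times\chi_4,\qquad
H(\X)=\Hom_G(\pi_1,\pi_2).
\]
\end{notation}

A \emph{twist} of $\X$ is obtained by multiplying all four $\chi_i$ by one
character $\psi$ of $F^\times$. This tensors $\pi_1$ and $\pi_2$ with $\psi$,
and so does not affect $H(\X)$.

\begin{definition}
We call $\X$ \emph{standard} if a twist of it occurs in Proposition
\ref{p:std}, \emph{mixed} if a twist occurs in Proposition \ref{p:one} or
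\ref{p:radon}, and \emph{exceptional} if a twist occurs in Proposition
\ref{p:exc}.
\end{definition}

\begin{theorem}[\cite{GS}]\label{t:main}
The space $H(\X)$ is one-dimensional if $\X$ is standard, mixed or exceptional,
and is zero otherwise.
\end{theorem}

(Proposition \ref{p:one} is stated in \cite{GS} for $i\ne j$ and $i,j<n$. The
total list is the same, since $i=j$ is standard and the index $n$ gives the same
representation as the index $0$.)

The proof in \cite{GS} is an induction based on the Bernstein--Zelevinsky
derivatives \cite{BZ} and their archimedean counterparts \cite{AGS}. It also
uses the Langlands classification, highest weight theory and the representation
theory of $GL_2$, and it takes the existence of operators from results of
Knapp--Stein, Waldspurger and Kashiwara--Vergne. None of this is needed here.
Instead we show that, up to twist and duality and apart from the trivial case of
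an empty factor, the kernel of every intertwining operator is given on an open
set by the single formula
\[
K(g)=\theta(\det a)\,D(c).
\]
Here $a$ and $c$ are the upper left and lower left corners of $g$, $\theta$ is a
character, and $D$ is a semi-invariant distribution on $p_4\times p_1$ matrices.
The rank one operators, Radon transforms, cosine transforms and Capelli-type
operators correspond respectively to $D$ being a constant, the Dirac function,
a regularized character of the determinant, and a derivative of the Dirac
function.

The method has several sources. Kernels of intertwining operators go back to
Bruhat \cite{Br}, and restricting them to an open cell that meets every orbit is
a technique used systematically by Kobayashi and Speh \cite{KS}. We do not claim
that the description of semi-invariant distributions on matrices (Proposition
\ref{p:mat}) is new. For $1\times1$ matrices it is due to Weil \cite{W},
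homogeneous distributions on real matrices were studied by Ra\"{\i}s \cite{R},
and the $p$-adic case is treated in \cite[\S7]{HS} and \cite{CLLTZ}. We give a
short proof valid for all $F$. Fourier analysis on matrix spaces was applied to
these representations by Stein \cite{St}, and comparing a distribution with its
Fourier transform is a familiar step in multiplicity one theorems, for instance
in \cite{JR}.

In \S\ref{s:prel} we recall what we need about distributions and pass from
operators to kernels. In \S\ref{s:mat} we determine the semi-invariant
distributions on matrices. We use them in \S\ref{s:const} to write down the
kernels, and in \S\ref{s:proof} we show that every kernel is obtained in this
way.

\section{Preliminaries}\label{s:prel}

\subsection{Generalized functions}

Let $X$ be an open subset of a finite-dimensional $F$-vector space. A
\emph{generalized function} on $X$ is a linear functional, continuous if $F$ is
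archimedean, on the smooth compactly supported measures on $X$. For
non-archimedean $F$, smooth means locally constant. We write generalized
functions as if they were functions. They can be restricted to open sets, glued,
multiplied by smooth functions and transported by analytic changes of
coordinates. A generalized function $v(y)$ on $Y$ can also be viewed as one on
$X\times Y$, with support $X\times\operatorname{supp}v$. If $f$ is smooth and
$fu=0$, then $f$ vanishes on the support of $u$.

The next lemma will be applied to vector groups, to $F^\times$, and to $G$ and
$P$.

\begin{lemma}\label{l:haar}
Let $\chi$ be a character of such a group $A$. If a generalized function $u$ on
$A\times Y$ transforms by $\chi$ under the left (or the right) translations of
$A$, then $u(h,y)=\chi(h)v(y)$ for a unique generalized function $v$ on $Y$.
\end{lemma}

\begin{proof}
After dividing by $\chi$ we may take $\chi=1$. Pairing $u$ with a test measure
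$\mu$ on $Y$ gives a translation invariant generalized function on $A$, that is,
a constant $v(\mu)$. Then $u$ and $v$ agree on products of test measures, and
hence are equal.
\end{proof}

We quote three classical facts.
\begin{enumerate}[(F1)]
\item A generalized function on a vector space that is supported at $0$ is a
finite combination of derivatives of the Dirac function $\delta$ if $F$ is
archimedean \cite[Theorem 2.3.4]{H}, and is a multiple of $\delta$ otherwise.
Its Fourier transform is accordingly a polynomial in the real coordinates, or a
constant.
\item A homogeneous generalized function on a real vector space is tempered
\cite[Theorem 7.1.18]{H}. (For non-archimedean $F$ every generalized function
has a Fourier transform.)
\item If $\alpha$ is a character of $F^\times$, then $\alpha\nu^s$, which is
locally integrable on $F$ for large $\operatorname{Re}s$, continues to a
meromorphic family of generalized functions on $F$, for $s\in\C$ \cite{T,W}.
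\end{enumerate}

\subsection{Kernels}

Put $P=P_{p_1,p_2}$ and $Q=P_{p_3,p_4}$, and define characters $\omega_i$ of
$G_{p_i}$ by
\begin{equation}\label{e:omega}
\X=\bigl(\omega_1[p_2,n),\ \omega_2[0,p_2),\ \omega_3[0,p_3),\
\omega_4[p_3,n)\bigr).
\end{equation}
A \emph{kernel} for $\X$ is a generalized function $K$ on $G$ such that
\begin{equation}\label{e:ker}
K(hgh')=\omega_3(h_{11})\,\omega_4(h_{22})\,K(g)\,
\omega_1(h'_{11})\,\omega_2(h'_{22})\qquad(h\in Q,\ h'\in P).
\end{equation}

\begin{lemma}\label{l:ker}
$H(\X)$ is isomorphic to the space of kernels for $\X$.
\end{lemma}

\begin{proof}
Let $\xi=(\chi_3\otimes\chi_4)\Delta_Q^{1/2}$ and
$\eta=(\chi_1\otimes\chi_2)\Delta_P^{-1/2}$. The formulas $\lambda(f)=(Tf)(1)$
and $(Tf)(g)=\lambda(\pi_1(g)f)$ identify the operators $T\in H(\X)$ with the
(continuous) functionals $\lambda$ on $\pi_1$ such that
$\lambda\circ\pi_1(h)=\xi(h)\lambda$ for $h\in Q$.

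A functional on the sections of a line bundle over the compact manifold
$P\backslash G$ is a generalized section of the dual bundle tensored with the
densities. Densities are functions on $G$ that transform on the left by
$\Delta_P$. Hence functionals on $\pi_1$ correspond bijectively, through
$\lambda(f)=\int_{P\backslash G}uf$, to generalized functions $u$ on $G$ with
$u(h'g)=\eta(h')^{-1}u(g)$ for $h'\in P$. The condition on $\lambda$ becomes
$u(gh^{-1})=\xi(h)u(g)$. Since $\nu^{-n/2}\xi=\omega_3\otimes\omega_4$ and
$\nu^{-n/2}\eta=\omega_1\otimes\omega_2$, the two conditions on $u$ say that
$K(g)=\nu(g)^{-n/2}u(g^{-1})$ satisfies \eqref{e:ker}.
\end{proof}

\subsection{Two reductions}

The following lemmas allow us to assume that all $p_i>0$ and that $p_1\le p_3$.

\begin{lemma}\label{l:empty}
If some $p_i=0$ then $\dim H(\X)\le1$, and equality implies that $\X$ is mixed.
\end{lemma}

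\begin{proof}
Here $P=G$ or $Q=G$, so by Lemma \ref{l:haar} every kernel is a multiple of one
character $\psi$ of $G$. If $\psi$ is a kernel, then $\omega_i=\psi$ whenever
$p_i>0$. By \eqref{e:omega}, a twist of $\X$ then occurs in Proposition
\ref{p:one}.
\end{proof}

\begin{lemma}\label{l:dual}
Let $\X^*$ be the twist of $(\chi_3^{-1},\chi_4^{-1},\chi_1^{-1},\chi_2^{-1})$
by $\nu^n$. Then $H(\X^*)\cong H(\X)$, and if $\X$ is standard or mixed then so
is $\X^*$.
\end{lemma}

\begin{proof}
We have $\nu^k[i,j)^{-1}=[k-j,k-i)$. Taking $k=n$, we see that \eqref{e:omega}
attaches to $\X^*$ the characters
$(\omega_3^{-1},\omega_4^{-1},\omega_1^{-1},\omega_2^{-1})$. So
$K(g)\mapsto K(g^{-1})$ matches the kernels for $\X$ and for $\X^*$.

The family in Proposition \ref{p:std} is clearly preserved. In Proposition
\ref{p:one}, $(i,j)$ is replaced by $(n-j,n-i)$. In Proposition \ref{p:radon},
up to twist, $(i,j)$ is replaced by $(k-j,k-i)$, the first relation is exchanged
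with the third, and the second with the fourth.
\end{proof}

\section{Semi-invariant distributions on matrices}\label{s:mat}

Let $M_{m,l}$ be the space of $m\times l$ matrices over $F$; it is a point if
$ml=0$. For characters $\alpha,\beta$ of $F^\times$ let
$\cD_{m,l}(\alpha,\beta)$ be the space of generalized functions $D$ on $M_{m,l}$
such that
\[
D(gxh)=\alpha(g)\beta(h)D(x)\qquad(g\in G_m,\ h\in G_l).
\]
In the statements of this section $m,l\ge1$.

By (F2) each such $D$ has a Fourier transform $\hat D$ with respect to the
pairing $\tr({}^tx\,y)$. A linear change of variables shows that
$D\mapsto\hat D$ is an isomorphism
\begin{equation}\label{e:FT}
\cD_{m,l}(\alpha,\beta)\cong\cD_{m,l}(\alpha^{-1}\nu^{-l},\beta^{-1}\nu^{-m}).
\end{equation}

Call a character $\kappa$ of $F^\times$ a \emph{monomial} if it is trivial, or
$F=\R$ and $\kappa(t)=t^i$, or $F=\C$ and $\kappa(t)=t^i\bar t^{\,j}$, with
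integers $i,j\ge0$. Put $\delta_1=\delta$. For $m=l$ and the other monomials put
$\delta_\kappa=\det(\partial)^i\delta$ or
$\det(\partial)^i\det(\bar\partial)^j\delta$ respectively, where $\partial$ is
the matrix $(\partial/\partial x_{uv})$. Then $\hat\delta_\kappa$ is a non-zero
multiple of $\kappa(\det y)$, or a non-zero constant if $\kappa=1$. So by
\eqref{e:FT}
\[
\delta_\kappa\in\cD_{m,l}(\kappa^{-1}\nu^{-l},\kappa^{-1}\nu^{-m}).
\]

\begin{lemma}\label{l:point}
Let $0\ne D\in\cD_{m,l}(\alpha,\beta)$ be supported at $0$. Then there is a
monomial $\kappa$, trivial if $m\ne l$, such that
$(\alpha,\beta)=(\kappa^{-1}\nu^{-l},\kappa^{-1}\nu^{-m})$ and $D$ is a multiple
of $\delta_\kappa$.
\end{lemma}

\begin{proof}
It suffices to show that $D$ is a multiple of some $\delta_\kappa$. By (F1) we
may assume that $F$ is archimedean, and then $\hat D$ is a polynomial. It lies
in some $\cD_{m,l}(\alpha',\beta')$. By symmetry let $m\ge l$. The matrix
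$e=\binom{1_l}{0}$ has a dense $G_m$-orbit and
$\hat D(ge)=\alpha'(g)\hat D(e)$, so $\hat D(e)\ne0$.

If $m>l$ then $\diag(1,\dots,1,t)$ fixes $e$, so $\alpha'=1$ and $\hat D$ is
constant. If $m=l$ then $\hat D(y)=\alpha'(\det y)\hat D(e)$ for invertible $y$.
Taking $y=\diag(1,\dots,1,t)$ shows that $\alpha'$ is a polynomial, and hence a
monomial by the linear independence of characters.
\end{proof}

The next lemma is one step of Gaussian elimination.

\begin{lemma}\label{l:gauss}
There is a linear map $R\colon\cD_{m,l}(\alpha,\beta)\to
\cD_{m-1,l-1}(\alpha,\beta)$ such that $RD=0$ if and only if $D$ is supported at
$0$. If $\alpha\ne\beta$ then $R=0$.
\end{lemma}

\begin{proof}
On the open set $x_{11}\ne0$ use the coordinates $(u,t,y,v)$ given by
\[
x=\begin{pmatrix}1&0\\u&1\end{pmatrix}
\begin{pmatrix}t&0\\0&y\end{pmatrix}
\begin{pmatrix}1&v\\0&1\end{pmatrix},
\qquad t\in F^\times,\ y\in M_{m-1,l-1}.
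\]
Unipotent matrices translate $u$ and $v$ and fix $D$, so $D=E(t,y)$ on this set
by Lemma \ref{l:haar}. Multiplying by $\diag(s,g)$ on the left and by
$\diag(s',h)$ on the right gives
\[
E(sts',gyh)=\alpha(s)\beta(s')\alpha(g)\beta(h)E(t,y).
\]
By Lemma \ref{l:haar} again, $E=\alpha(t)D'(y)$ with
$D'\in\cD_{m-1,l-1}(\alpha,\beta)$, and we set $RD=D'$. The choice $s'=s^{-1}$
shows that $E=0$ if $\alpha\ne\beta$. Finally, the support of $D$ is stable
under permutations of rows and columns, so it misses the set $x_{11}\ne0$ if and
only if it is contained in $\{0\}$.
\end{proof}

\begin{proposition}\label{p:mat}
We have $\dim\cD_{m,l}(\alpha,\beta)\le1$. Equality holds if and only if
\[
(\alpha,\beta)=(1,1),\qquad\text{or}\qquad
(\alpha,\beta)=(\nu^{-l},\nu^{-m}),\qquad\text{or}\qquad
m=l\ \text{ and }\ \alpha=\beta.
\]
\end{proposition}

\begin{proof}
\emph{The bound.} We use induction on $\min(m,l)$, starting from the case where
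$M_{m,l}$ is a point. If $R$ is injective we are done. If it is not, then Lemma
\ref{l:point} and \eqref{e:FT} give
$\cD_{m,l}(\alpha,\beta)\cong\cD_{m,l}(\kappa,\kappa)$ for a monomial $\kappa$.
On the latter space $R$ is injective. Indeed, otherwise Lemma \ref{l:point}
would give a monomial $\kappa'$ with $\kappa\kappa'\nu^l=1$, whereas this
character has absolute value $>1$ wherever $\nu>1$.

\emph{Necessity.} Let the space be non-zero. If $\alpha\ne\beta$ then its
elements are supported at $0$, and Lemma \ref{l:point} gives $m\ne l$ and
$(\alpha,\beta)=(\nu^{-l},\nu^{-m})$. Suppose that $\alpha=\beta$ and $m\ne l$,
say $m>l$. By Lemma \ref{l:point}, $R$ is injective on
$\cD_{m-r,l-r}(\alpha,\alpha)$ for $0\le r<l$. So
$\cD_{m-l,0}(\alpha,\alpha)\ne0$. As $G_{m-l}$ acts trivially on a point,
$\alpha=1$.

\emph{Sufficiency.} In the first two cases take $1$ and $\delta$. In the third
we use the usual continuation of $Z_s=(\alpha\nu^s)(\det x)$ (cf.\ \cite{GJ}).
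Let $U$ be the standard maximal compact subgroup of $G_m$. Write $x=k(t+z)$ with
$k\in U$, $t$ diagonal and $z$ strictly upper triangular. For suitably
normalized measures, the Iwasawa integration formula is
$dx=\prod_j\nu(t_j)^{m-j}\,dk\,dt\,dz$. Hence, for a test function $\phi$ and
large $\operatorname{Re}s$,
\[
\int Z_s\,\phi\,dx=\int_{F^m}\phi^\flat(t)\prod_{j=1}^m
(\alpha\nu^{s+m-j})(t_j)\,dt,\qquad
\phi^\flat(t)=\iint\phi(k(t+z))\alpha(k)\,dk\,dz.
\]
The map $\phi\mapsto\phi^\flat$ takes test functions continuously to test
functions on $F^m$. So by (F3), $Z_s$ continues to a meromorphic family of
generalized functions, not identically zero. The identity
$Z_s(gxh)=(\alpha\nu^s)(gh)Z_s(x)$ persists, and therefore the first non-zero
Laurent coefficient at $s=0$ lies in $\cD_{m,m}(\alpha,\alpha)$.
\end{proof}

\section{Construction of the kernels}\label{s:const}

Assume that all $p_i>0$ and $p_1\le p_3$. Twisting $\X$, we arrange that
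$\omega_2=1$, and we write
\begin{equation}\label{e:par}
\X=\bigl(\theta\beta\,[p_2,n),\ [0,p_2),\ \theta\,[0,p_3),\
\alpha\,[p_3,n)\bigr)
\end{equation}
with characters $\theta,\alpha,\beta$ of $F^\times$. Then \eqref{e:ker} reads
\begin{equation}\label{e:ker2}
K(hgh')=\theta(h_{11})\,\alpha(h_{22})\,K(g)\,(\theta\beta)(h'_{11})
\qquad(h\in Q,\ h'\in P).
\end{equation}

Cut the first $p_1$ columns of $g\in G$ into blocks $a,b,c$ of heights $p_1$,
$p_3-p_1$, $p_4$, from top to bottom. Let $\Omega\subset G$ be the open set
$\det a\ne0$. For $y\in M_{p_1,p_2}$ and $w\in M_{p_2,p_1}$ put
\[
n(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
\bar n(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]

We single out five cases, and in each we read off $\X$ from \eqref{e:par}.
\begin{enumerate}[(I)]
\item $\theta=\alpha=\beta=1$. This is Proposition \ref{p:one} with
$(i,j)=(p_3,p_2)$.
\item $\theta=1$, $p_1=p_4$ and $\alpha=\beta$. This says that
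$\pi_2=\tilde\pi_1$.
\item $\theta=1$, $p_1<p_3$ and $(\alpha,\beta)=(\nu^{-p_1},\nu^{-p_4})$. With
$i=p_3-p_1=p_2-p_4$ we have
\[
\pi_1=[i,p_3)\times[0,p_2),\qquad\pi_2=[0,p_3)\times[i,p_2).
\]
This is the first relation of Proposition \ref{p:radon} if $p_3<p_2$, the second
if $p_3>p_2$, and is standard if $p_3=p_2$.
\item $p_1=p_3$ and $(\alpha,\beta)=(\nu^{-p_1},\nu^{-p_4})$, with $\theta$
arbitrary. This says that $\pi_2=\pi_1$.
\item All $p_i$ equal $k$, $\alpha=\beta=\kappa^{-1}\nu^{-k}$ and
$\theta=\varepsilon^{-1}$, with $(\kappa,\varepsilon)$ as in \eqref{e:pairs}.
Twisting by $\kappa\varepsilon\nu^{-k/2}$ gives
$(1,\kappa\varepsilon,\kappa,\varepsilon)$, which is Proposition \ref{p:exc}.
\end{enumerate}

\begin{lemma}\label{l:exist}
In each of the cases (I)--(V) there is a non-zero kernel.
\end{lemma}

\begin{proof}
In cases (I)--(III), Proposition \ref{p:mat} provides a non-zero
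$D\in\cD_{p_4,p_1}(\alpha,\beta)$. The substitution $g\mapsto hgh'$ replaces $c$
by $h_{22}\,c\,h'_{11}$, so $K=D(c)$ satisfies \eqref{e:ker2}. It is non-zero
because $c$ takes every value on the matrices $\bar n(w)$.

In cases (IV) and (V) we have $P=Q=\{c=0\}\subset\Omega$. Let $D=\delta$ or
$D=\delta_\kappa$ respectively. Then $K=\theta(a)D(c)$ is non-zero and supported
on the closed set $P$, so it extends by zero from $\Omega$ to $G$. Right
multiplication by $h'\in P$ replaces $(a,c)$ by $(ah'_{11},ch'_{11})$, and left
multiplication by $\diag(h_{11},h_{22})$ replaces it by $(h_{11}a,h_{22}c)$.
Hence \eqref{e:ker2} holds for these elements, and it remains to show that
$K(n(y)g)=K(g)$.

The difference is supported on $P$. Near $P$ it equals $fD(c)$, where the
function $f=\theta(a+yc)-\theta(a)$ vanishes on $P$. In case (IV) this gives
$fD(c)=0$ at once. In case (V) over $\R$, $\theta$ is locally constant, so $f=0$
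near $P$. In case (V) over $\C$ we have $D=L\delta$, where $L$ involves only
holomorphic derivatives and $f$ is antiholomorphic, or the other way around. So
$fD(c)=L(f\delta(c))=0$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{p:std}--\ref{p:exc}]
In Proposition \ref{p:one} the constant function $1$ is a kernel, and
Proposition \ref{p:std} is trivial if a factor is empty. In all remaining
instances every $p_i$ is positive. Those with $p_1\le p_3$ are twists of
(II)--(V), and follow from Lemmas \ref{l:ker} and \ref{l:exist}. Those with
$p_1>p_3$ are standard or mixed, and follow from the former by Lemma
\ref{l:dual}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In the next two propositions we keep the assumptions and notation of
\S\ref{s:const}.

\begin{proposition}\label{p:form}
For every kernel $K$ there is a unique $D\in\cD_{p_4,p_1}(\alpha,\beta)$ such
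that $K=\theta(a)D(c)$ on $\Omega$. The linear map $K\mapsto D$ is injective.
\end{proposition}

\begin{proof}
Each $g\in\Omega$ factors uniquely as $\bar n(w)h'$ with $h'\in P$. Here
$h'_{11}=a$ and $w=\binom{z}{x}$, with $z=ba^{-1}$ and $x=ca^{-1}$. By
\eqref{e:ker2} and Lemma \ref{l:haar}, $K=E(z,x)\,(\theta\beta)(a)$ on $\Omega$
for a unique $E$. Left multiplication by $\bar n\binom{z_0}{0}\in Q$ translates
$z$ and fixes $K$, so $E=D(x)$.

For $r\in G_{p_4}$ and $s\in G_{p_1}$, left multiplication by
$\diag(s^{-1},1,r)\in Q$ replaces $(a,x)$ by $(s^{-1}a,rxs)$, and multiplies $K$
by $\theta(s)^{-1}\alpha(r)$. Hence $D(rxs)=\alpha(r)\beta(s)D(x)$, and so
\[
K=D(ca^{-1})\,(\theta\beta)(a)=\theta(a)D(c)\quad\text{on }\Omega.
\]

For injectivity it suffices to show that $Q\Omega=G$, since the support of $K$
is stable under $Q$. The first $p_1$ columns of any $g\in G$ have rank $p_1$. If
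$\binom{a}{b}$ has rank $d$, then row operations among its $p_3$ rows make the
first $d$ of them independent and the others zero. Adding suitable rows of $c$
to the rows $d+1,\dots,p_1$ then makes $a$ invertible. All these operations
belong to $Q$.
\end{proof}

\begin{proposition}\label{p:class}
If there is a non-zero kernel, then one of the cases (I)--(V) holds.
\end{proposition}

\begin{proof}
Let $K\ne0$ be a kernel and let $D\ne0$ be as in Proposition \ref{p:form}. If
$\theta=1$ then Proposition \ref{p:mat} puts us in one of the cases (I)--(IV).
So let $\theta\ne1$.

The matrix $n(y)$ is upper triangular and unipotent, so it lies in $Q$ and
$K(n(y)g)=K(g)$. With $w=\binom{b}{c}$ this says that
\begin{equation}\label{e:row}
\bigl(\theta(a+yw)-\theta(a)\bigr)D(c)=0
\quad\text{where $a$ and $a+yw$ are invertible.}
\end{equation}
We take $y$ to be $\epsilon\in F$ times the matrix unit in position $(v,u)$, so
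that $\det(1+yw)=1+\epsilon w_{uv}$.

Suppose that $p_1<p_3$, or that $D$ is not supported at $0$. Then the support of
$D(c)$ contains a point $\bar n(w)$ with some $w_{uv}\ne0$. At this point $a=1$,
and \eqref{e:row} gives $\theta(1+\epsilon w_{uv})=1$ whenever
$1+\epsilon w_{uv}\ne0$. This contradicts $\theta\ne1$.

Thus $p_1=p_3$ and $D$ is supported at $0$. By Lemma \ref{l:point} we may take
$D=\delta_\kappa$. If $\kappa=1$ we are in case (IV). Otherwise $F$ is
archimedean, all $p_i$ are equal to some $k$, and
$\alpha=\beta=\kappa^{-1}\nu^{-k}$. Write $\kappa(t)=t^i\bar t^{\,j}$, and
$\theta(t)=t^s\bar t^{\,s'}$ near $t=1$. Here $j=s'=0$ if $F=\R$, and
$s-s'\in\Z$ if $F=\C$.

Equation \eqref{e:row} is now a linear condition on finitely many
$c$-derivatives of the first factor at $c=0$. It therefore holds for each
invertible $a$ separately, and $a=1$ gives
$\bigl(\theta(1+\epsilon c_{uv})-1\bigr)\delta_\kappa(c)=0$ near $c=0$.
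Differentiating in $\epsilon$ and $\bar\epsilon$ at $\epsilon=0$, we get
\[
s\,c_{uv}\,\delta_\kappa=s'\,\bar c_{uv}\,\delta_\kappa=0
\qquad\text{for all }u,v.
\]
The Fourier transform takes $\delta_\kappa$ to a multiple of
$\det^i\overline{\det}{}^{\,j}$, and multiplication by $c_{uv}$ and
$\bar c_{uv}$ to holomorphic and antiholomorphic differentiation. Hence
$si=s'j=0$.

If $F=\R$ then $i>0$, so $s=0$ and $\theta=\sgn$. If $F=\C$ then neither $(i,j)$
nor $(s,s')$ is zero. So either $j=s=0$ and $s'\in\Z$, or $i=s'=0$ and
$s\in\Z$. Each of these possibilities is case (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:std}--\ref{p:exc}, $H(\X)\ne0$ for every standard, mixed
or exceptional $\X$. It remains to bound the dimension and to prove the
converse. If some $p_i=0$, both are given by Lemma \ref{l:empty}. Otherwise
Lemma \ref{l:dual} lets us assume $p_1\le p_3$, since a quadruple with
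$p_1<p_3$ is never exceptional. Then Lemma \ref{l:ker} and Proposition
\ref{p:form} embed $H(\X)$ in $\cD_{p_4,p_1}(\alpha,\beta)$, which has dimension
at most $1$ by Proposition \ref{p:mat}. If $H(\X)\ne0$, then by Proposition
\ref{p:class} one of (I)--(V) holds, and $\X$ is standard, mixed or exceptional.
\end{proof}

\end{document}
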